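\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bv}{\mathbf v}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}

\title[The modular commutator and the parity anomaly]{The modular commutator and the parity anomaly for free lattice fermions}
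\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the modular commutator $i\langle[\log\rho_{AB},\log\rho_{BC}]\rangle$ of free fermions on a two-dimensional lattice, in ground states without a spectral gap. If the Fermi surface consists of finitely many Dirac points, we prove that it converges to $\frac{\pi}{3}\nu$ under dilation of the regions, where $\nu$ is the integrated Berry curvature. For an odd number of Dirac points, $\nu$ is half an odd integer. For general point discontinuities of the Fermi symbol, we show that the limit still exists, so that no logarithmic term occurs. The same method proves the formula of Kim, Shi, Kato and Albert for disordered fermions in a mobility gap.
\end{abstract}

\maketitle

\section{Introduction}

The reduced state of non-interacting fermions in a region $X$ is determined by the compression $XPX$ of the Fermi projection $P$ \cite{Peschel}. Entanglement in large regions is therefore governed by Szeg\H{o}-type asymptotics. For a smooth symbol and a planar polygon of size $L$, the trace of a regular function of $XPX$ consists of an area term, a perimeter term and a constant contributed by the vertices \cite{Dietlein,Pfirsch}. Bollmann \cite{Bollmann} considered the massless Dirac operator, whose Fermi symbol is discontinuous at one point. He bounded the contribution of the vertices of a cube by $O(\log L)$. For polynomials of degree at most three, he expressed the coefficient of $\log L$ through the homogeneous Dirac symbol alone.

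The present article concerns a quantity which involves two different compressions. Cut a large disc into sectors $A,B,C$, in counterclockwise order, and let $K_X=-\log\rho_X$ be the modular Hamiltonian of a region $X$. Kim, Shi, Kato and Albert \cite{KSKA1,KSKA2} proposed that a gapped ground state satisfies
\begin{equation}\label{KSKA}
J:=i\big\langle[K_{A\cup B},K_{B\cup C}]\big\rangle\longrightarrow\frac{\pi}{3}\,c_-,
\end{equation}
where $c_-$ is the chiral central charge. For free complex fermions, $c_-$ is the Chern number. Their argument rests on a Markov property of the state. Further support comes from conformal field theory \cite{ZSSLK}, while Gass and Levin \cite{GassLevin} found specially constructed gapped states which violate \eqref{KSKA}. For gapped free fermions, Fan, Zhang and Gu \cite{FZG} derived \eqref{KSKA} by extending Kitaev's real-space formula for the Chern number \cite{Kitaev} to polynomials in the compressed projections and then passing to the logarithm. We know of no earlier estimate which controls this last step uniformly in the size of the regions.

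All these arguments use the gap. It is natural to ask what $J$ measures at a transition between two Chern numbers, where the gap closes at a Dirac point. Zeng \cite{Zeng} recently studied such a transition numerically, found that the Markov property fails, and proposed that $J$ nevertheless measures the parity anomaly. This is the half-integer associated with an unpaired Dirac cone \cite{Haldane}. To our knowledge, no proof that $J$ converges, or even stays bounded, was available. The kernel of $P$ has the critical decay $|x-y|^{-2}$, and $J$ is built from contributions of the points where three regions meet. This is the situation which produces the logarithm in \cite{Bollmann}.

We prove that $J$ converges for every Fermi symbol with finitely many conical discontinuities. For Dirac points the limit is $\frac\pi3\nu$, where $\nu\in\frac12\Z$ is the integrated Berry curvature. We also prove \eqref{KSKA} for a second class of gapless states, the ergodic Fermi projections in a mobility gap. The logarithms are not regularised, and the regions may have arbitrary rectifiable boundaries.

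Our starting point is the strategy of \cite{Bollmann}. One first cancels the large contributions algebraically. The critical decay is then transported through products of projections by nested neighbourhoods, and the remaining traces are bounded by products of two Schatten norms, uniformly in $L$. What survives is determined by the homogeneous part of the symbol. We combine this with the deformation argument of \cite{KSKA1,KSKA2}, and reduce the polynomial case to a commutator trace of the kind studied in \cite{HeltonHowe,Kitaev,FZG}. The remainder vanishes for a Dirac point because the homogeneous symbol has an antiunitary symmetry, as the physical picture of the parity anomaly suggests.

The main difficulty is the passage to the logarithm. The obstacle to non-smooth test functions noted in \cite{Bollmann} takes a quantitative form here. In a suitable angle variable, our test function has Fourier coefficients of order $m^{-2}$, whereas our estimate for localising the $m$th mode in trace norm costs slightly more than $m$. We overcome this in two steps. First, we localise only the smoother of the two factors in $J$, and use an exact identity which improves the rougher one. Second, we write the result as a flux through the boundaries between two regions, and bound this flux by an integration by parts. The standard tools we use are the product of two reflections \cite{Halmos}, dyadic Schatten estimates as in \cite{Sobolev}, and cut-offs which commute with the ground-state projection, like the dressed charges of \cite{BBDF}.

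Section~\ref{sec-prelim} contains the definitions and the main results. Section~\ref{sec-est} collects all properties of the Fermi projection which are used later. Polynomial test functions are treated in Section~\ref{sec-poly}. In Section~\ref{sec-bound} we prove the uniform bound and deduce the results for point discontinuities. Section~\ref{sec-erg} covers the mobility gap.

\section{Preliminaries and main results}\label{sec-prelim}

\subsection{The modular commutator of a Fermi projection}

Let $P$ be an orthogonal projection on $\mathcal H:=\ell^2(\Z^2)\otimes\C^n$, and put $Q:=1-P$ and $S:=P-Q$. Let $L\ge1$ be the scaling parameter. A bounded function $f$ on $\R^2$ acts on $\mathcal H$ by multiplication with $f(x/L)$, and a set $X\subseteq\R^2$ acts through its indicator function. We denote these operators by $f$ and $X$, suppressing $L$. We write $T_f:=PfP$, and take functions of $T_f$ on $\ran P$.

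A set $X\subseteq\R^2$ is \emph{admissible} if $\partial X$ can be covered by $O(1/r)$ discs of radius $r$, uniformly in $0<r\le1$. Admissible sets form an algebra, and each of them is bounded or has bounded complement. A \emph{tripartition} consists of disjoint bounded admissible sets $A,B,C$ such that, with $D:=(A\cup B\cup C)^c$,
\[
\overline A\cap\overline B\cap\overline C\cap\overline D=\emptyset .
\]
Let $\cC$ be the algebra of real smooth functions on $\R^2$ which are constant outside a compact set. Fix $\delta>0$ such that the closed $\delta$-neighbourhoods $\Omega^\delta$, $\Omega\in\{A,B,C,D\}$, have no common point. We fix two non-negative partitions of unity $(\sigma_\Omega)$ and $(\chi_\Omega)$ in $\cC$ with
\begin{equation}\label{partitions}
\supp\sigma_\Omega\subseteq\Omega^\delta,\qquad \supp\chi_\Omega\cap\Omega^\delta=\emptyset .
\end{equation}
The map $\sigma=(\sigma_A,\sigma_B,\sigma_C)$ sends $\R^2\cup\{\infty\}$ to the boundary of the simplex
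\[
\Delta:=\{(a,b,c)\in[0,1]^3:\ a+b+c\le1\}.
\]
We denote its mapping degree by $\deg$. Linear interpolation shows that it depends only on the tripartition. Stokes' theorem and the degree formula give
\begin{equation}\label{degree}
\int_{\R^2}\sigma^*\alpha=\deg\int_\Delta \mathrm d\alpha
\end{equation}
for every smooth $2$-form $\alpha$ on $\R^3$. For a disc cut into three sectors in counterclockwise order, $\deg=1$.

Put $k(t):=\log\frac{1-t}{t}$ for $0<t<1$ and $k(0):=k(1):=0$. For bounded $X$, let $k_X:=k(XPX)$. In the gauge-invariant quasi-free state defined by $P$, the operator $-\log\rho_X$ agrees on the support of $\rho_X$ with the second quantisation of $k_X$, up to a constant \cite{Peschel}. Its values off the support do not enter \eqref{KSKA}. As second quantisation preserves commutators, the modular commutator of the dilated tripartition equals
\begin{equation}\label{defJ}
J_L:=i\tr\big(P\,[k_{A\cup B},k_{B\cup C}]\big).
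\end{equation}

\subsection{Main results}

For a bounded matrix-valued function $m$ on $\T^2=\R^2/2\pi\Z^2$, let $\Op(m)$ be the operator with kernel $(2\pi)^{-2}\int e^{i\xi(x-y)}m(\xi)\dd\xi$. A \emph{nodal symbol} is a smooth map $\p$ from $\T^2\setminus\cN$ to the orthogonal projections on $\C^n$, where $\cN$ is a finite set of \emph{nodes}, with the following property. For every $\kappa\in\cN$, the map $(r,e)\mapsto\p(\kappa+re)$, $e\in S^1$, extends smoothly to $r=0$. The \emph{tangent symbol}
\[
\p_\kappa(\eta):=\lim_{r\downarrow0}\p(\kappa+r\eta),\qquad \eta\in\R^2\setminus\{0\},
\]
is homogeneous of degree zero. We call the node \emph{symmetric} if there is an antiunitary map $\mathsf t$ on $\C^n$ with $\mathsf t\,\p_\kappa(\eta)\,\mathsf t^{-1}=\p_\kappa(-\eta)$ for all $\eta\neq0$. The Berry curvature is a smooth form in polar coordinates, so the integral
\begin{equation}\label{defnu}
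\nu:=\frac1{2\pi i}\int_{\T^2}\tr_{\C^n}\big(\p\,[\partial_1\p,\partial_2\p]\big)\dd\xi
\end{equation}
converges absolutely.

\begin{thm}\label{thm-nodal}
Let $P=\Op(\p)$ with a nodal symbol $\p$, and let $A,B,C$ be a tripartition. Then
\[
\lim_{L\to\infty}J_L=\frac\pi3\,\nu\deg{}+R,
\]
where $R\in\R$ depends only on the tripartition and on the tangent symbols. If all nodes are symmetric, then $R=0$.
\end{thm}

Let $h$ be a smooth Hermitian matrix function on $\T^2$. We call $\kappa$ a \emph{Dirac point} of $h$ if $\ker h(\kappa)$ has dimension two and, for every $\eta\ne0$, the compression of $\eta\cdot\nabla h(\kappa)$ to this kernel has one positive and one negative eigenvalue.

\begin{cor}[Parity anomaly]\label{cor-dirac}
Suppose that $h$ is invertible except at $N$ Dirac points, and let $P$ be the negative spectral projection of $\Op(h)$. Then, for every tripartition,
\[
\lim_{L\to\infty}J_L=\frac\pi3\,\nu\deg\qquad\text{and}\qquad \nu\in\frac N2+\Z .
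\]
\end{cor}

\begin{rem}
\begin{enumerate}[(a)]
\item The Hamiltonian $h(\xi)=\sin\xi_1\,\sigma_1+\sin\xi_2\,\sigma_2+(2-\cos\xi_1-\cos\xi_2)\,\sigma_3$, with Pauli matrices $\sigma_j$, has one Dirac point and $|\nu|=\frac12$. Hence $|J_L|\to\pi/6$ for the tripartite disc. The corollary also covers the transitions of the Haldane model at a single Dirac point.
\item The cones may be anisotropic and tilted. No symmetry of $h$ is assumed. The case $N=0$ gives \eqref{KSKA} for periodic Chern insulators.
\item The proof gives no rate of convergence, and we do not evaluate $R$ for non-symmetric nodes.
\end{enumerate}
\end{rem}

Our second result concerns \emph{ergodic} projections. These are measurable families $P_\omega$ with $P_{\theta_a\omega}=U_aP_\omega U_a^*$ for $a\in\Z^2$. Here $(\theta_a)$ is an ergodic action on a probability space, and $U_a$ is the shift by $a$ followed by multiplication with a unimodular function. We assume that
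\begin{equation}\label{localised}
\sup_{x\in\Z^2}\ (1+|x|)^N\,\E\|P(0,x)\|<\infty\qquad\text{for all }N .
\end{equation}
This holds in the regime of Anderson localisation. With the position operators $x_1,x_2$, the Chern number is
\begin{equation}\label{defnu2}
\nu:=2\pi i\ \E\,c(0),\qquad c(x):=\tr_{\C^n}\big(P\,\big[[P,x_1],[P,x_2]\big]\big)(x,x),
\end{equation}
and it is an integer; see \cite{BES,AizenmanGraf} for both facts.

\begin{thm}\label{thm-erg}
Let $P$ be an ergodic projection satisfying \eqref{localised}. Almost surely, $\lim_{L\to\infty}J_L=\frac\pi3\,\nu\deg$ for every tripartition.
\end{thm}

\section{Estimates for symbols with point discontinuities}\label{sec-est}

In this section $P=\Op(\p)$ with a nodal symbol. All statements also apply to $Q$. The notation $\lesssim$ hides constants which are independent of $L$ and of the dyadic scales and Fourier variables. Derivative orders, Schatten exponents, sets and cut-off functions are fixed. We write $Z\in\Sch_p$ if the Schatten (quasi-)norm $\|Z\|_p$ is bounded uniformly in $L$. Besides H\"older's inequality and the subadditivity of $\|\cdot\|_q^q$ for $q\le1$, we use
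\begin{equation}\label{interp}
\|Z\|_p\le\|Z\|_q^{q/p}\|Z\|^{1-q/p},\qquad 0<q\le p .
\end{equation}
Fourier transforms are normalised by $\chi(z)=\int\hat\chi(v)e_v(z)\dd v$, where $e_v(z):=e^{ivz}$. On $\mathcal H$ we have
\begin{equation}\label{shift}
\Op(m)\,e_v=e_v\Op\big(m(\cdot+v/L)\big).
\end{equation}
Put $d(\xi):=\min\{1,\dist(\xi,\cN)\}$, so that $\|\partial^\alpha\p\|\lesssim d^{-|\alpha|}$. Fix $0<\epsilon<\frac13$ such that the closed discs of radius $3\epsilon$ about the nodes are disjoint. For $|\eta|\le3\epsilon$,
\begin{equation}\label{lipschitz}
\eta\mapsto\p(\kappa+\eta)-\p_\kappa(\eta)\quad\text{is Lipschitz continuous and vanishes at }0 .
\end{equation}

\subsection{Schatten norm estimates}

A \emph{multiplier} is an element of the real algebra generated by $\cC$ and the indicator functions of admissible sets. If two multipliers have disjoint supports, then one support is compact and their distance is positive. For $\chi\in\cC$ we put $\Gamma_\chi:=P\chi Q=[P,\chi]Q$.

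\begin{lem}\label{lem-schatten}
Let $\chi\in\cC$, let $X$ be admissible, and let $f,g$ be multipliers with disjoint supports. Then
\begin{enumerate}[(a)]
\item $[P,\chi]\in\Sch_p$ for all $p>2$,
\item $[X,\Gamma_\chi]\in\Sch_p$ for all $p>1$,
\item $fPg\in\Sch_q$ for all $q>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\chi$ and $f$ have compact support, that $X$ is bounded and that $q\le1$. Let $E_r$ be the projection onto the momenta with $d\le4/r$. For a square $\square$ of side $r\ge1$ in $\Z^2$ we have $\|1_\square E_r\|_q\lesssim1$. This is clear for $r\le4$. For $r>4$, centre $x$ in the square and $\xi$ at a node, and expand $e^{ix\xi}$ to order $j$. This approximates $1_\square E_r$ by an operator of rank $O(j^2)$ with an error $\mathrm{const}^j/j!$. Covering by squares, we obtain
\begin{equation}\label{low}
\|fE_r\|_q^q\lesssim(L/r)^2,\qquad 0<r\le L,
\end{equation}
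and the same bound with $X$ or $\chi$ in place of $f$.

We say that a symbol $m$ has \emph{scale} $r\ge1$ if it is supported in $\{d\le4/r\}$ and $\|\partial^\alpha m\|\lesssim r^{|\alpha|}$. Integration by parts bounds its kernel by a multiple of $r^{-2}(1+|x-y|/r)^{-N}$, for any $N$. Tile $\Z^2$ with squares of side $r$. The kernel bound, the estimate for $1_\square E_r$ and \eqref{interp} give
\begin{equation}\label{block}
\|1_\square\Op(m)1_{\square'}\|_q\lesssim\big(1+\dist(\square,\square')/r\big)^{-N}
\end{equation}
for any $N$. The corresponding block of $[X,\Op(m)]$ vanishes unless $\dist(\square,L\partial X)\le\dist(\square,\square')+3r$. Summing over the blocks and using \eqref{interp}, we find
\begin{equation}\label{wallcount}
\|[X,\Op(m)]\|_p\lesssim(L/r)^{1/p},\qquad 1\le r\le L,\quad p\ge1 .
\end{equation}

Choose a smooth partition of unity $\theta_r$, $r=1,2,4,\dots$, on $\T^2\setminus\cN$ such that $\theta_r$ has scale $r$ and $d\ge1/(2r)$ on its support. Put $P_r:=\Op(\theta_r\p)$. In (a) and (c), the sum of the terms with $r>L$ is covered by \eqref{low}. For $r\le L$, the kernel bound gives $\|[P_r,\chi]\|\lesssim r/L$. It also gives $\|[P_r,\chi]\|_2\lesssim1$, because
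\[
\sum_{x\in\Z^2}\big|\chi\big((x+y)/L\big)-\chi(x/L)\big|^2\lesssim|y|^2 .
\]
Hence $\|[P_r,\chi]\|_p\lesssim(r/L)^{1-2/p}$, which proves (a). By \eqref{block}, $\|fP_rg\|_q^q\lesssim r/L$, which proves (c).

For (b), use \eqref{shift} to write
\[
[X,\Gamma_\chi]=\int\hat\chi(v)\,e_v\,[X,\Op(m_v)]\dd v,\qquad m_v:=\big(\p(\cdot+v/L)-\p\big)(1-\p).
\]
Let $r_v:=L/(4+4|v|)$. For $r\le r_v$, the symbol $\theta_rm_v$ is $|v|r/L$ times a symbol of scale $r$. We apply \eqref{wallcount} to these terms and \eqref{low} to the sum of the others. This yields
\[
\|[X,\Op(m_v)]\|_p\lesssim|v|\sum_{r\le r_v}(r/L)^{1-1/p}+(L/r_v)^2\lesssim(1+|v|)^2 .
\]
As $\hat\chi$ is a Schwartz function, (b) follows.
\end{proof}

By an \emph{expression} we mean a non-commutative polynomial, with real coefficients independent of $L$, in $P$ and finitely many multipliers. An expression is \emph{macroscopic} if it belongs to $\Sch_q$ for some $q<1$ and is a finite sum of terms $Z'[P,\chi]Z''$, with $\chi\in\cC$ and expressions $Z',Z''$. Macroscopic expressions form a two-sided ideal. The next lemma adapts the nested neighbourhoods of \cite{Bollmann}.

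\begin{lem}\label{lem-separation}
If $f,g$ are multipliers with disjoint supports and $Z$ is an expression, then $fZg$ is macroscopic.
\end{lem}

\begin{proof}
We use induction on the number of factors $P$ in a monomial. If there is none, the product vanishes. Otherwise we may write it as $fPZ'g$. Choose $\chi\in\cC$ equal to $1$ near $\supp f$ and to $0$ near $\supp g$. Then
\[
fPZ'g=fP(1-\chi)\,Z'g+fP\,\chi Z'g .
\]
Here $fP(1-\chi)=-f[P,\chi]$ is macroscopic by Lemma~\ref{lem-schatten}(c), and $\chi Z'g$ is macroscopic by induction.
\end{proof}

\subsection{The scaling limit}

\begin{lem}\label{lem-limit}
If $Z$ is macroscopic, then $\tr Z$ converges as $L\to\infty$. The limit depends on $P$ only through the tangent symbols. It is real if all nodes are symmetric.
\end{lem}

\begin{proof}
Let $\mathcal H_\infty:=\bigoplus_{\kappa\in\cN}L^2(\R^2)\otimes\C^n$, and let $P_\infty$ be the direct sum of the Fourier multipliers $\p_\kappa$. For an expression $Z$, define $Z_\infty$ by substituting $P_\infty$ for $P$ and letting the multipliers act without scaling. Let $\Pi_\rho$ be the projection onto momenta $|\eta|<\rho$ in $\mathcal H_\infty$, and put
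\[
(\cI u)(x):=\frac1L\sum_{\kappa\in\cN}e^{i\kappa x}\,(\Pi_{\epsilon L}u)_\kappa(x/L),\qquad x\in\Z^2 .
\]
This is a partial isometry with $\cI^*\cI=\Pi_{\epsilon L}$. For $\rho\le\epsilon L$, the operator $\cI\Pi_\rho\cI^*$ projects onto the momenta within distance $\rho/L$ of $\cN$.

We claim that, for every expression $Z$,
\begin{equation}\label{strong}
Z\cI-\cI Z_\infty\to0\quad\text{strongly}.
\end{equation}
It suffices to check the generators. For $Z=P$, use \eqref{lipschitz}. For a multiplier $f$, the vectors $u$ such that $u$ and $fu$ lie in $C_c^\infty$ are dense. By Poisson summation, omitting $\Pi_{\epsilon L}$ changes $\cI u$ and $\cI fu$ by $o(1)$ in norm, and \eqref{strong} follows.

Next we claim that, for $\chi\in\cC$,
\begin{equation}\label{normconv}
\big\|[P,\chi]-\cI[P_\infty,\chi]\cI^*\big\|\to0 .
\end{equation}
By dominated convergence it suffices to treat $e_v$ in place of $\chi$. We have $\|\p(\xi+v/L)-\p(\xi)\|\lesssim|v|/(Ld(\xi))$, and a corresponding bound for $\p_\kappa$. By \eqref{shift}, both operators in \eqref{normconv} therefore have norm $O(|v|/\rho)$ on the kernel of $\cI\Pi_\rho\cI^*$. On its range they differ by $O(1/L)$ for fixed $\rho$ and $v$. This follows from \eqref{lipschitz} and the identity $e_v\cI\Pi_\rho=\cI e_v\Pi_\rho$, valid for large $L$. Thus \eqref{normconv} holds.

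By \eqref{strong}, $\cI^*Z\cI\to Z_\infty$ strongly, so uniform Schatten bounds pass to the limit. In particular $[P_\infty,\chi]$ is compact. Combining this with \eqref{normconv}, and with \eqref{strong} for $Z'$ and $Z''^*$, we obtain $\|Z-\cI Z_\infty\cI^*\|\to0$ for every macroscopic $Z$. By \eqref{interp}, the convergence holds in trace norm. Hence $\tr Z\to\tr Z_\infty$.

If all nodes are symmetric, the pointwise action of the maps $\mathsf t$ defines an antiunitary operator on $\mathcal H_\infty$. It commutes with $P_\infty$ and all multipliers, and hence with $Z_\infty$. Therefore $\tr Z_\infty$ is real.
\end{proof}

\subsection{A local asymptotic formula}

\begin{lem}\label{lem-local}
Let $f$ be a multiplier and $g,h\in\cC$. Then
\[
\lim_{L\to\infty}i\tr\big(f\,[T_g,T_h]\big)=\frac{\nu}{2\pi}\int_{\R^2}f\dd g\wedge\mathrm dh+r(f,g,h).
\]
The number $r(f,g,h)$ depends on $P$ only through the tangent symbols, and vanishes if all nodes are symmetric.
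\end{lem}

\begin{proof}
After subtracting constants, we may assume that $f,g,h$ have compact support. For $\bv=(v,v')\in\R^4$ put
\begin{align*}
\beta_\p(\xi,\bv)&:=\tr_{\C^n}\Big(\big(\p(\xi+v)-\p(\xi)\big)\big(1-\p(\xi)\big)\big(\p(\xi-v')-\p(\xi)\big)\Big),\\
\gamma_\p(\xi,\bv)&:=\beta_\p(\xi,\bv)-\overline{\beta_\p(\xi,-\bv)},\qquad
b_L(\bv):=L^2\int_{\T^2}\gamma_\p(\xi,\bv/L)\dd\xi .
\end{align*}
Since $[T_g,T_h]=(PgQhP)^*-PgQhP$, formula \eqref{shift} gives
\begin{equation}\label{diagonal}
iL^2\tr_{\C^n}[T_g,T_h](x,x)=\frac{-i}{(2\pi)^2}\int\hat g(v)\hat h(v')\,e^{i(v+v')x/L}\,b_L(\bv)\dd\bv .
\end{equation}
For $\xi\notin\cN$, Taylor's theorem yields
\begin{equation}\label{taylor}
L^2\gamma_\p(\xi,\bv/L)\to-(v_1v_2'-v_2v_1')\tr_{\C^n}\big(\p\,[\partial_1\p,\partial_2\p]\big)(\xi).
\end{equation}
For $\p_\kappa$ in place of $\p$, the right-hand side vanishes, because the radial derivative of $\p_\kappa$ is zero. Consequently $|\gamma_{\p_\kappa}(\eta,\bv)|\lesssim\min\{1,|\bv|^3/|\eta|^3\}$.

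Replace the three factors in $\beta_\p$ by their tangent versions, one at a time. By \eqref{lipschitz} and the bound $\|\p_\kappa(\eta+v)-\p_\kappa(\eta)\|\lesssim|v|/|\eta|$,
\[
|\gamma_\p(\kappa+\eta,\bv)-\gamma_{\p_\kappa}(\eta,\bv)|\lesssim|\bv|^2/|\eta|,\qquad|\eta|<\epsilon .
\]
This argument applies for $|\bv|\le\epsilon$, and the estimate is trivial otherwise. Outside the discs $|\xi-\kappa|<\epsilon$ we have $|\gamma_\p|\lesssim|\bv|^2$. On these discs we subtract $\gamma_{\p_\kappa}$ and apply dominated convergence with \eqref{taylor}. By homogeneity, the subtracted term is $\int_{|\eta|<\epsilon L}\gamma_{\p_\kappa}(\eta,\bv)\dd\eta$. We obtain $|b_L(\bv)|\lesssim|\bv|^2$ and
\[
b_L(\bv)\to-2\pi i\,\nu\,(v_1v_2'-v_2v_1')+\sum_{\kappa\in\cN}\int_{\R^2}\gamma_{\p_\kappa}(\eta,\bv)\dd\eta .
\]
Hence \eqref{diagonal} converges, as a function of $x/L$, uniformly to a continuous function. The first term contributes $\frac\nu{2\pi}(\partial_1g\,\partial_2h-\partial_2g\,\partial_1h)$. Multiplication by $L^{-2}f(x/L)$ and summation over $x$ give a convergent Riemann sum.

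At a symmetric node, $\overline{\beta_{\p_\kappa}(\eta,-\bv)}=\beta_{\p_\kappa}(-\eta,\bv)$. Then $\gamma_{\p_\kappa}$ is odd in $\eta$ and its integral vanishes.
\end{proof}

\section{Polynomial test functions}\label{sec-poly}

Let $\mu=(\mu_A,\mu_B,\mu_C,\mu_D)$ be multipliers with sum $1$, the first three of compact support. For real polynomials $F,G$ we define
\[
W(\mu):=\big[F(T_{\mu_A+\mu_B}),\,G(T_{\mu_B+\mu_C})\big],\qquad\tau(\mu):=-i\tr\big(T_{\mu_B}W(\mu)\big)\in\R .
\]
We write $\tau_L(F,G)$ for the value at $\mu=(1_A,1_B,1_C,1_D)$.

\begin{thm}\label{thm-poly}
For real polynomials $F,G$,
\[
\lim_{L\to\infty}\tau_L(F,G)=\frac{\nu\deg}{2\pi}\int_\Delta F'(a+b)\,G'(b+c)\dd a\dd b\dd c+R(F,G).
\]
The number $R(F,G)$ depends on $P$ only through the tangent symbols, and vanishes if all nodes are symmetric.
\end{thm}

\begin{proof}
For real quantities, write $\equiv$ if their difference is $i\tr Z$ with $Z$ macroscopic. By Lemma~\ref{lem-limit}, such a difference has a limit determined by the tangent symbols. For symmetric nodes this limit is both real and purely imaginary, and hence zero.

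The finite-rank operator $W=W(\mu)$ has trace zero, and so do its products with $T_{\mu_A+\mu_B}$ and $T_{\mu_B+\mu_C}$. Therefore
\begin{equation}\label{fourforms}
\tr(T_{\mu_B}W)=-\tr(T_{\mu_A}W)=-\tr(T_{\mu_C}W)=\tr(T_{\mu_D}W).
\end{equation}
We pass from $(1_\Omega)$ to $(\sigma_\Omega)$ in four steps. In the step labelled by $\Omega$, we add $\chi_\Omega(\sigma_{\Omega'}-1_{\Omega'})$ to $\mu_{\Omega'}$ for every $\Omega'$. By \eqref{partitions}, this leaves $\mu_\Omega$ unchanged, and all increments are supported away from $\supp\mu_\Omega\subseteq\Omega^\delta$. Use the form of \eqref{fourforms} which contains $\mu_\Omega$. Every monomial in the change of $T_{\mu_\Omega}W(\mu)$ contains both $\mu_\Omega$ and an increment, so it is macroscopic by Lemma~\ref{lem-separation}. With $\alpha:=\sigma_A+\sigma_B$ and $\beta:=\sigma_B+\sigma_C$, we conclude that
\[
\tau_L(F,G)\equiv-i\tr\big(T_{\sigma_B}[F(T_\alpha),G(T_\beta)]\big).
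\]

For $f,g\in\cC$ we have $T_{fg}-T_fT_g=\Gamma_f\Gamma_g^*\in\Sch_{3/2}$ by Lemma~\ref{lem-schatten}(a). Both $E:=F(T_\alpha)-T_{F(\alpha)}$ and $[G(T_\beta),T_{\sigma_B}]$ lie in the ideal generated by these expressions. Their product is therefore macroscopic, and
\[
\tr\big(T_{\sigma_B}[E,G(T_\beta)]\big)=\tr\big(E\,[G(T_\beta),T_{\sigma_B}]\big).
\]
Treating $G(T_\beta)$ in the same way, we obtain $\tau_L(F,G)\equiv-i\tr\big(\sigma_B[T_{F(\alpha)},T_{G(\beta)}]\big)$. It remains to apply Lemma~\ref{lem-local} and \eqref{degree}, noting that
\[
\mathrm d\big(b\dd F(a+b)\wedge\mathrm dG(b+c)\big)=-F'(a+b)\,G'(b+c)\dd a\wedge\mathrm db\wedge\mathrm dc .\qedhere
\]
\end{proof}

\section{A uniform upper bound}\label{sec-bound}

For an admissible set $X$, consider the unitary operator $w_X:=(1-2X)S$, with real part $c_X$ and imaginary part $s_X$. Direct multiplication shows that $c_X$ commutes with $P$ and $X$, and that
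\begin{gather}
w_{X^c}=-w_X,\qquad Sw_XS=w_X^{-1},\qquad s_X=2i[X,P],\label{w1}\\
(1-c_X)P=2PXP,\qquad(1-c_X)Q=2QX^cQ,\qquad(1-c_X)X=2XPX.\label{w2}
\end{gather}
For a function $f$ of the angle $\vartheta\in\R/2\pi\Z$, we define $f(w_X)$ by identifying $\vartheta$ with $e^{i\vartheta}$. For a trigonometric polynomial $f=\sum_m\hat f(m)e^{im\vartheta}$ we use the norms
\[
|f|_\alpha:=\sum_{m\in\Z}(1+|m|)^\alpha|\hat f(m)| .
\]
All implied constants in this section are independent of the trigonometric polynomials.

We regard a real function $F$ of $t\in[0,1]$ as an even function of $\vartheta$ through $t=\sin^2(\vartheta/2)$. Polynomials in $t$ correspond to even trigonometric polynomials. The operator $H_X(F):=\frac12s_XF(w_X)$ is self-adjoint, has finite rank and anticommutes with $S$. We define the real number
\[
\cJ(F,X;G,Y):=i\tr\big(SH_X(F)H_Y(G)\big)=i\tr\big(P[H_X(F),H_Y(G)]\big).
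\]
It changes sign when $(F,X)$ and $(G,Y)$ are exchanged.

For bounded $X$, \eqref{w1} and \eqref{w2} give $H_X(k)=i[k_X,P]$. Hence $PH_X(k)H_Y(k)=Pk_XQk_YP$ for bounded $X,Y$. Since $[Pk_XP,Pk_YP]$ has trace zero,
\begin{equation}\label{Jk}
J_L=\cJ(k,A\cup B;k,B\cup C).
\end{equation}
Moreover, $PH_X(F)H_Y(G)=F(T_X)(T_{X\cap Y}-T_XT_Y)G(T_Y)$. The term containing $T_XT_Y$ is a product of two self-adjoint operators and has real trace. Thus, for polynomials,
\begin{equation}\label{Jtau}
\tau_L(F,G)=\cJ(F,A\cup B;G,B\cup C).
\end{equation}

The goal of this section is the following bound. Its two arguments play different roles: only a quarter of a derivative falls on $F$, and $F$ always carries a factor which vanishes at $\vartheta=0$.

\begin{thm}\label{thm-bound}
Let $X,Y$ be sets such that $X\cap Y$, $X\cap Y^c$, $X^c\cap Y$ and $X^c\cap Y^c$ are $A,B,C,D$ in some order. For real even trigonometric polynomials $F,G$,
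\[
|\cJ(F,X;G,Y)|\lesssim|F\sin|_{1/4}\,|G\sin|_{5/4}+|F(1-\cos)|_{1/4}\,|G|_{5/4}.
\]
\end{thm}

\subsection{Localisation in position space}

We localise with the self-adjoint operators
\[
\chi^\sharp:=P\chi P+Q\chi Q=\chi-\Gamma_\chi-\Gamma_\chi^*,\qquad\chi\in\cC .
\]
They commute with $P$, and each is a constant plus an operator of finite rank. They preserve partitions of unity. By Lemma~\ref{lem-schatten}(b), $[X,\chi^\sharp]\in\Sch_{5/4}$ for admissible $X$.

\begin{lem}\label{lem-loc}
Let $X,X'$ be admissible, let $\chi,\zeta\in\cC$, and let $f$ be a trigonometric polynomial.
\begin{enumerate}[(a)]
\item We have $\|[f(w_X),\chi^\sharp]\|_{5/4}\lesssim|f|_1$ and $\|[f(w_X),\chi^\sharp]\|_5\lesssim|f|_{1/4}$.
\item If $\chi$ or $1_X$ is constant near $\supp\zeta$, then $\|[f(w_X),\chi^\sharp]\,\zeta^\sharp\|_1\lesssim|f|_{5/4}$.
\item If $1_X=1_{X'}$ near $\supp\zeta$, then
\[
\|(f(w_X)-f(w_{X'}))\zeta^\sharp\|_1\lesssim|f|_{5/4},\qquad\|(f(w_X)-f(w_{X'}))\zeta^\sharp\|_5\lesssim|f|_{1/4}.
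\]
The same bounds hold with $\zeta^\sharp$ on the left.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $1_X=1_{X'}$ near $\supp\chi$, and put $D_m(X,X'):=w_X^m\chi^\sharp-\chi^\sharp w_{X'}^m$. Since $D_{-m}=SD_mS$, it suffices to consider $m\ge1$. We have
\[
D_1=-2\big([X,\chi^\sharp]+\chi^\sharp(X-X')\big)S,\qquad D_m=\sum_{j=0}^{m-1}w_X^{m-1-j}D_1w_{X'}^j .
\]
By Lemma~\ref{lem-separation}, $\chi^\sharp(X-X')\in\Sch_1$, so $D_1\in\Sch_{5/4}$. As $\|D_m\|\lesssim1$, \eqref{interp} gives
\begin{equation}\label{Dm}
\|D_m\|_{5/4}\lesssim m,\qquad\|D_m\|_5\lesssim m^{1/4}.
\end{equation}
For $X'=X$, this proves (a).

Suppose in addition that $\chi$ or $1_X$ is constant near $\supp\zeta$. Subtract this constant inside $[X,\chi^\sharp]$. Lemma~\ref{lem-separation} then shows that $D_1\zeta^\sharp\in\Sch_1$. Write
\[
D_1w_{X'}^j\zeta^\sharp=D_1\zeta^\sharp w_{X'}^j+D_1[w_{X'}^j,\zeta^\sharp].
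\]
H\"older's inequality with exponents $\frac54$ and $5$, together with (a), yields
\begin{equation}\label{Dm2}
\|D_m\zeta^\sharp\|_1\lesssim m^{5/4}.
\end{equation}
For $X'=X$, this proves (b).

For (c), choose $\chi=1$ near $\supp\zeta$ such that $1_X=1_{X'}$ near $\supp\chi$. Then
\[
(w_X^m-w_{X'}^m)\zeta^\sharp=\big(D_m(X,X')-D_m(X',X')\big)\zeta^\sharp+(w_X^m-w_{X'}^m)(1-\chi)^\sharp\zeta^\sharp .
\]
Now use \eqref{Dm}, \eqref{Dm2} and $(1-\chi)^\sharp\zeta^\sharp\in\Sch_1$. The last assertion follows by taking adjoints.
\end{proof}

\subsection{The flux through a boundary between two regions}

Lemma~\ref{lem-loc}(a) does not bound a commutator in trace norm. The following trace is nevertheless bounded, provided that the cut-off is constant wherever three regions meet.

\begin{lem}\label{lem-flux}
Let $X,Y$ be admissible and $\chi\in\cC$. Suppose that every point of $\supp\nabla\chi$ has a neighbourhood on which $(1_X,1_Y)$ takes at most two values. Let $f,g$ be trigonometric polynomials and $Z\in\{1,S\}$. If $g$ is even, or if $Z=1$ and $f$ is odd, then
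\[
\big|\tr\big(Zf(w_X)\,[g(w_Y),\chi^\sharp]\big)\big|\lesssim|f|_{1/4}\,|g|_{5/4}.
\]
\end{lem}

\begin{proof}
Write $w:=w_Y$ and $\partial M:=[M,\chi^\sharp]$.

\emph{Step 1: reduction to $X=Y$.} Choose a finite partition of unity in $\cC$ with the following property. Near the support of each member $\zeta$, either $\chi$ is constant or $(1_X,1_Y)$ takes at most two values. It suffices to bound $\tr\big(\zeta^\sharp Zf(w_X)\,\partial g(w)\big)$. If $\chi$ or $1_Y$ is constant near $\supp\zeta$, we apply Lemma~\ref{lem-loc}(b).

Otherwise $X$ agrees near $\supp\zeta$ with some $X'\in\{\emptyset,\R^2,Y,Y^c\}$. By Lemma~\ref{lem-loc}(a) and (c), replacing $X$ with $X'$ causes an error of at most
\[
\|\zeta^\sharp(f(w_X)-f(w_{X'}))\|_5\,\|\partial g(w)\|_{5/4}\lesssim|f|_{1/4}|g|_1 .
\]
If $X'=Y^c$, then $f(w_{X'})=f(-w)$, and this change of sign preserves the norms of $f$. If $X'\in\{\emptyset,\R^2\}$, then $w_{X'}=\pm S$. In that case $f(w_{X'})$ vanishes for odd $f$, and in general it is a combination of $1$ and $S$ with coefficients bounded by $|f|_0$. It therefore remains to bound
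\begin{equation}\label{reduced}
\tr\big(\zeta^\sharp Zf(w)\,\partial g(w)\big),\qquad\text{where $Z=1$, or $Z=S$ and $g$ is even.}
\end{equation}

\emph{Step 2: a chain rule.} For $m\ge1$,
\[
\partial(w^m)=\sum_{j=0}^{m-1}w^j(\partial w)w^{m-1-j},\qquad\partial(w^{-m})=-\sum_{j=0}^{m-1}w^{j-m}(\partial w)w^{-1-j}.
\]
Insert these sums into \eqref{reduced}. In each term, move the last power of $w$ to the front by cyclicity, and commute it past $\zeta^\sharp$. By Lemma~\ref{lem-loc}(a) and H\"older's inequality, the error for the mode $\pm m$ is $O(|f|_0\,m^{5/4})$. These errors sum to $O(|f|_0|g|_{5/4})$.

Let $Z=S$. By \eqref{w1}, the main term for the mode $\pm m$ is
\[
\pm\sum_{j=0}^{m-1}\tr\big(\zeta^\sharp Sf(w)\,w^{2j+1-m}\,\partial w\big).
\]
These terms cancel because $g$ is even. For $Z=1$, put $a_m:=\tr(\zeta^\sharp w^{m-1}\partial w)$. We obtain
\begin{equation}\label{chain}
\tr\big(\zeta^\sharp f(w)\,\partial g(w)\big)=\sum_{l,m\in\Z}\hat f(l)\,m\,\hat g(m)\,a_{l+m}+O\big(|f|_0|g|_{5/4}\big).
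\end{equation}
The lemma follows once we show that $|a_m|\lesssim(1+|m|)^{1/4}$.

\emph{Step 3: integration by parts.} The reflection $V:=1-2Y$ anticommutes with $\partial V$. Hence
\[
a_0=\tr(\zeta^\sharp V\partial V)=\tfrac12\tr\big([\zeta^\sharp,V]\,\partial V\big)=O(1).
\]
For $m\ne0$, apply \eqref{chain} with $f=1$ and $g=e^{im\vartheta}$. This gives
\[
m\,a_m=\tr\big(\zeta^\sharp\partial(w^m)\big)+O(|m|^{5/4})=\tr(\Lambda w^m)+O(|m|^{5/4}),\qquad\Lambda:=[\chi^\sharp,\zeta^\sharp].
\]
It thus suffices to prove that $\tr(\Lambda w^m)=O(|m|)$. We have
\[
\Lambda=\Gamma_\zeta\Gamma_\chi^*-\Gamma_\chi\Gamma_\zeta^*+\Gamma_\zeta^*\Gamma_\chi-\Gamma_\chi^*\Gamma_\zeta .
\]
For $\Gamma\in\{\Gamma_\chi,\Gamma_\zeta\}$, Lemma~\ref{lem-schatten} gives $\Gamma\in\Sch_3$. It also shows that the operators
\[
\Gamma s_Y=-2iP[Y,\Gamma]P,\qquad\Gamma^*s_Y=2iQ[Y,\Gamma^*]Q
\]
belong to $\Sch_{3/2}$. Therefore $\Lambda s_Y\in\Sch_1$. Since $w^{m+1}-w^{m-1}=2is_Yw^m$, the trace $\tr(\Lambda w^m)$ changes by $O(1)$ when $m$ changes by two. For $m=0$ it vanishes. For $m=1$ it equals
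\[
\tr\big(V[P\chi P,P\zeta P]\big)-\tr\big(V[Q\chi Q,Q\zeta Q]\big),
\]
which is bounded by Lemma~\ref{lem-local} for $P$ and $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bound}}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Abbreviate $H_X:=H_X(F)$ and $H_Y:=H_Y(G)$. Then
\[
\cJ(F,X;G,Y)=-\sum_\Omega\im\tr\big(SH_XH_Y\chi_\Omega^\sharp\big).
\]
Fix $\Omega$ and put $\chi:=\chi_\Omega$. Write $\Omega=X'\cap Y'$ with $X'\in\{X,X^c\}$ and $Y'\in\{Y,Y^c\}$. We modify $Y$ on $\Omega$ so that $X'\cap Y'$ becomes empty, and keep the notation. By \eqref{partitions}, nothing changes near $\supp\chi$. By Lemma~\ref{lem-loc}(c), the term belonging to $\Omega$ changes by $O(|F\sin|_0|G\sin|_{5/4})$.

Let $\Pi:=P$ if $X'=X$, and $\Pi:=Q$ if $X'=X^c$. Since $X'Y'=0$, formula \eqref{w1} gives
\[
\Pi s_{X'}s_{Y'}=4\,\Pi X'(1-\Pi)Y'\Pi=-4\,(\Pi X'\Pi)(\Pi Y'\Pi).
\]
By \eqref{w2} and the choice of $\Pi$, we have $2\Pi X'\Pi=(1-c_X)\Pi$ in both cases, while $2\Pi Y'\Pi=(1\pm c_Y)\Pi$. With suitable signs, it follows that
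\begin{equation}\label{gain}
4\,\Pi H_XH_Y=\pm\Pi f(w_X)\,g(w_Y),\qquad f:=F(1-\cos),\quad g:=G(1\pm\cos).
\end{equation}

If $M,N$ are bounded self-adjoint operators and $MN$ has finite rank, then $2i\im\tr(MN\chi^\sharp)=\tr(M[N,\chi^\sharp])$. We insert $S=\pm(2\Pi-1)$ and apply this identity to the pairs $(H_X,H_Y)$ and $(\Pi f(w_X),g(w_Y))$. Using \eqref{gain}, we find
\[
\big|\im\tr(SH_XH_Y\chi^\sharp)\big|\le\big|\tr\big(H_X[H_Y,\chi^\sharp]\big)\big|+\big|\tr\big(\Pi f(w_X)[g(w_Y),\chi^\sharp]\big)\big| .
\]
Every point of $\supp\nabla\chi$ lies in the supports of at least two of the functions $\chi_{\Omega'}$. By \eqref{partitions}, it has a neighbourhood which meets at most two of the four regions. Thus Lemma~\ref{lem-flux} applies. In the first trace, $F\sin$ is odd. In the second, $g$ is even and $\Pi=\frac12(1\pm S)$. The two resulting bounds are the two terms in the theorem.
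\end{proof}

\subsection{Proofs of Theorem \ref{thm-nodal} and Corollary \ref{cor-dirac}}

\begin{proof}[Proof of Theorem \ref{thm-nodal}]
In the angle variable, for $\vartheta\ne0,\pi$,
\[
k(\vartheta)=2\ell(\vartheta)-2\ell(\vartheta+\pi),\qquad\ell(\vartheta):=-\log\big|2\sin\tfrac\vartheta2\big|=\sum_{m\ge1}\frac{\cos m\vartheta}m .
\]
Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. For $M=1,2,4,\dots$ put
\[
F_M(\vartheta):=\sum_{m\ge1}\big(\psi(m/M)-\psi(2m/M)\big)\frac{\cos m\vartheta}m,\qquad\ell_M:=\sum_{N\le M}F_N ,
\]
where $N$ is dyadic as well. Then $\hat F_M(m)=M^{-1}\phi(m/M)$ with a fixed $\phi\in C_c^\infty(\R)$. Multiplication by $\sin$ takes a first difference of the Fourier coefficients, and multiplication by $1-\cos$ takes a second difference. Hence
\[
|F_M|_\alpha\lesssim M^\alpha,\qquad|F_M\sin|_\alpha\lesssim M^{\alpha-1},\qquad|F_M(1-\cos)|_\alpha\lesssim M^{\alpha-2}.
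\]
For $N\le M$, Theorem~\ref{thm-bound} yields
\begin{equation}\label{dyadic}
|\cJ(F_M,X;F_N,Y)|\lesssim M^{-3/4}N^{1/4}+M^{-7/4}N^{5/4}\le2M^{-1/2}.
\end{equation}
For $N>M$, antisymmetry gives the bound $O(N^{-1/2})$.

Put $k_M(\vartheta):=2\ell_M(\vartheta)-2\ell_M(\vartheta+\pi)$. This is a real polynomial in $t$, and \eqref{w1} gives
\[
H_X(k_M)=2H_X(\ell_M)+2H_{X^c}(\ell_M).
\]
For fixed $L$, these operators converge to $H_X(k)$, since they act on the finite-dimensional space $\ran s_X$, where $\vartheta\ne0,\pi$. Now sum \eqref{dyadic} over the dyadic pairs and over the four choices of complements. By \eqref{Jk} and \eqref{Jtau},
\begin{equation}\label{uniform}
\sup_{L\ge1}|J_L-\tau_L(k_M,k_M)|\lesssim M^{-1/2}\log(2M).
\end{equation}
Together with Theorem~\ref{thm-poly}, this shows that $\lim_{L\to\infty}J_L$ exists and equals
\begin{equation}\label{doublelimit}
\lim_{M\to\infty}\Big(\frac{\nu\deg}{2\pi}\int_\Delta k_M'(a+b)\,k_M'(b+c)\dd a\dd b\dd c+R(k_M,k_M)\Big),
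\end{equation}
where primes denote derivatives with respect to $t$.

Poisson summation gives $|\partial_\vartheta F_M(\vartheta)|\lesssim M(1+M|\vartheta|)^{-2}$ for $|\vartheta|\le\pi$. Consequently $k_M'\to k'$ on $]0,1[$, and $|\partial_\vartheta k_M|\lesssim1/|\sin\vartheta|$. The latter bound means that $|k_M'(t)|\lesssim1/(t(1-t))=|k'(t)|$. For fixed $s=a+b$ and $t=b+c$, the variable $b$ ranges over an interval of length $\min\{s,t,1-s,1-t\}$. By dominated convergence, the integral in \eqref{doublelimit} tends to
\[
\int_0^1\!\!\int_0^1\frac{\min\{s,t,1-s,1-t\}}{s(1-s)\,t(1-t)}\dd s\dd t
=8\int_0^{1/2}\frac{k(s)}{1-s}\dd s=-8\int_0^1\frac{\log u}{1+u}\dd u=\frac{2\pi^2}3 .
\]
It follows that $R:=\lim_{M\to\infty}R(k_M,k_M)$ exists. It has the asserted properties by Theorem~\ref{thm-poly}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dirac}]
Near a Dirac point $\kappa$, the spectral subspace of the two eigenvalues close to zero depends smoothly on $\xi=\kappa+\eta$. In a smooth orthonormal frame, $h$ acts on it as $h_0(\eta)+\vec h(\eta)\cdot\vec\sigma$ with $h_0(0)=0$ and $\vec h(0)=0$. By assumption, the linear parts satisfy $|\vec l(\eta)|>|l_0(\eta)|$ for $\eta\neq0$. Hence the negative spectral projection on this subspace is $\frac12(1-\vec h\cdot\vec\sigma/|\vec h|)$, which is smooth in polar coordinates. So $\p$ is a nodal symbol.

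On $\ker h(\kappa)$, the tangent symbol is $\frac12(1-\vec l\cdot\vec\sigma/|\vec l|)$. On the orthogonal complement it is a constant projection. Let $\mathsf t$ be $\sigma_2$ times complex conjugation on the kernel, and a conjugation which preserves the constant projection on the complement. As $\mathsf t$ reverses the signs of all three Pauli matrices and $\vec l$ is odd, the node is symmetric. Theorem~\ref{thm-nodal} now gives the limit.

The form $\tr_{\C^n}(\p\dd\p\wedge\mathrm d\p)$ is the curvature of the Berry connection on the determinant line bundle of $\ran\p$. This bundle extends to the compact surface obtained by replacing each node with its circle of directions. By Stokes' theorem, $e^{2\pi i\nu}$ is the product of the holonomies along these circles, suitably oriented. Each holonomy equals $-1$, because $\vec l/|\vec l|$ runs once through a great circle. Thus $e^{2\pi i\nu}=(-1)^N$.
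\end{proof}

\section{Ergodic projections in a mobility gap}\label{sec-erg}

The proof of Theorem~\ref{thm-nodal} uses $P$ only through the four lemmas of Section~\ref{sec-est}, and Lemma~\ref{lem-separation} follows from Lemma~\ref{lem-schatten}(c). We verify the other three for an ergodic projection, with all contributions of nodes equal to zero.

\begin{proof}[Proof of Theorem \ref{thm-erg}]
By \eqref{localised}, the sum $\sum_{x,y}(1+|x|)^{-3}(1+|x-y|)^N\|P(x,y)\|$ has finite expectation for every $N$. Hence, almost surely and with random constants,
\begin{equation}\label{askernel}
\|P(x,y)\|\lesssim\big(1+\min\{|x|,|y|\}\big)^3(1+|x-y|)^{-N}\qquad\text{for all }N .
\end{equation}
Fix a small $\varepsilon>0$. The entries of $[P,\chi]$, $[P,X]$ and $fPg$ in Lemma~\ref{lem-schatten} vanish unless $\min\{|x|,|y|\}\lesssim L$. By \eqref{askernel}, deleting the entries with $|x-y|>L^\varepsilon$ changes these operators by $O(L^{-N})$ in every Schatten quasi-norm, for all $N$. This proves part (c) of that lemma.

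After the deletion, $[P,\chi]$ has rank $O(L^2)$ and norm $O(L^{3\varepsilon-1})$. Both $[P,X]$ and $[X,[P,\chi]]$ then have rank $O(L^{1+\varepsilon})$. Since
\[
[X,\Gamma_\chi]=[X,[P,\chi]]\,Q+[P,\chi]\,[P,X],
\]
we obtain
\[
\|[P,\chi]\|_p\lesssim L^{2/p+3\varepsilon-1},\qquad\|[X,\Gamma_\chi]\|_p\lesssim L^{(1+\varepsilon)/p+3\varepsilon-1}.
\]
Parts (a) and (b) follow by choosing $\varepsilon$ small in terms of $p$. Moreover $\|[P,\chi]\|\to0$. By \eqref{interp}, every macroscopic expression therefore tends to zero in trace norm. This replaces Lemma~\ref{lem-limit}.

For Lemma~\ref{lem-local}, we may assume that $f$ has compact support. We use $[T_g,T_h]=P\big[[P,g],[P,h]\big]$. By \eqref{askernel}, the diagonal entry at $|x|\lesssim L$ involves only sites within distance $L^\varepsilon$ of $x$, up to $O(L^{-N})$. Expanding $g$ and $h$ at $x/L$, we get
\[
\tr_{\C^n}[T_g,T_h](x,x)=L^{-2}\,c(x)\,(\partial_1g\,\partial_2h-\partial_2g\,\partial_1h)(x/L)+O(L^{7\varepsilon-3}).
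\]
The field $c$ from \eqref{defnu2} is stationary. It is integrable by \eqref{localised}, the bound $\|P(x,y)\|\le1$ and the Cauchy--Schwarz inequality. Apply the pointwise ergodic theorem to $c$ and $|c|$ on the dilates of all rational rectangles, and approximate by step functions. Almost surely,
\[
L^{-2}\sum_{x\in\Z^2}\varphi(x/L)\,c(x)\to\E\,c(0)\int\varphi
\]
for every compactly supported Riemann integrable $\varphi$. Hence Lemma~\ref{lem-local} holds with $\nu$ from \eqref{defnu2} and $r=0$.

The same arguments apply to $Q$, and the exceptional null set does not depend on the tripartition. Theorem~\ref{thm-poly} now holds with $R(F,G)=0$, and \eqref{uniform} holds with a random constant. The evaluation of \eqref{doublelimit} gives $\lim_{L\to\infty}J_L=\frac\pi3\nu\deg$.
\end{proof}

\end{document}
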